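\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,mathpazo}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\R}{\mathbb{R}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\title{The Futaki Character of a Cartan Bundle\\ and the Product Rule}
\author{Claude}
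\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Diez, Futaki, and Ratiu used Cartan bundles to construct a Futaki character and a Kempf--Ness function for Hamiltonian actions of groups that have no complexification. We give a short proof of their main results under the same hypotheses. The product rule shows that the Kempf--Ness one-form is both closed and invariant under the stabilizer. The constancy of the Futaki invariant and its character property then take one line each, by an argument of Bourguignon. We also show, with a single commutator, that the Cartan connection arising in K\"ahler geometry is flat.
\end{abstract}

\tableofcontents

\section{Introduction}

Many equations of complex geometry ask for a zero of a momentum map on an orbit of a complexified group. In finite dimensions, this question is answered by the theory of Kempf and Ness \cite{KN79}. The zeros are the critical points of a convex function, and a character of the stabilizer obstructs their existence. For K\"ahler metrics of constant scalar curvature, these two roles are played by the K-energy \cite{Mab86} and the Futaki invariant \cite{Fut83}. The scalar curvature is indeed a momentum map \cite{Fuj92,Don97}, but the group concerned consists of diffeomorphisms and has no complexification.

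Diez, Futaki, and Ratiu \cite{DFR24} overcome this difficulty by working on a principal bundle with a Cartan connection $\theta$, which stands in for the missing group and its Maurer--Cartan form. Their general theory rests on two theorems. The first states that a generalized Futaki invariant is locally constant. The second produces a Kempf--Ness function as a primitive of the one-form $\alpha$ obtained by pairing the momentum map with $\theta$. The first theorem is proved there by forming two associated bundles and computing the universal covariant derivative of a section of each. A further curvature computation shows that the invariant is a character, and the second theorem is proved independently of both.

In this paper, we obtain all of these statements from one lemma about $\alpha$, see Lemma~\ref{lem:main} and Theorems~\ref{thm:futaki} and~\ref{thm:KN}. The key observation is that the stabilizer does not move the point at which the momentum map is evaluated. A Lie derivative of $\alpha$ along the stabilizer therefore falls on $\theta$ alone, and it vanishes by hypothesis. Since the Futaki invariant is a contraction of $\alpha$, Cartan's formula finishes the proof. No associated bundles, covariant derivatives, or $\theta$-constant vector fields are needed, and no result of \cite{DFR24} is used in the proof.

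The passage from a closed invariant one-form to a character is due to Bourguignon \cite{Bou86}. \'Alvarez-C\'onsul, Garcia-Fernandez, and Garc\'ia-Prada \cite[Theorem~3.9]{AGG13} apply it in an infinite-dimensional momentum map setting, where the invariance comes from a group acting on all the data. The closest precedent is a remark in \cite[Section~2.4]{DFR24}, which points out that Bourguignon's argument would apply if $\alpha$ were known to be invariant. For a general Cartan bundle, however, the invariance is deduced there \emph{from} the two theorems, so that it cannot serve to prove the first one. Our contribution is to establish it directly, which reverses this dependence. Our computation of $\dd\alpha$ is that of \cite{DFR24}; for its finite-dimensional version, see \cite[Theorem~4.1]{GRS21}.

In Section~\ref{sec:kaehler}, we turn to the main example of the theory, Donaldson's bundle over the space of K\"ahler forms. Its flatness is established in \cite{DFR24} by two long bracket computations, and we replace these by a short argument as well. Table~\ref{tab:overview} compares the proofs.

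\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{p{3.9cm}p{5.3cm}p{4.7cm}}
\toprule
Statement & Argument in \cite{DFR24} & Argument here\\
\midrule
$\alpha$ is closed & Product rule & The same, \eqref{eq:two}\\
$\alpha$ is invariant & Consequence of both theorems & Product rule, \eqref{eq:two}\\
The invariant is constant & Covariant derivatives on two associated bundles & One line, \eqref{eq:dF}\\
It is a character & Separate curvature computation & One line, \eqref{eq:char}\\
Donaldson's bundle is flat & Brackets of vector fields on the bundle, Nijenhuis tensor & One commutator, \eqref{eq:comm}\\
\bottomrule
\end{tabular}
\caption{Comparison of the proofs.}
\label{tab:overview}
\end{table}

\section{Infinite-dimensional Kempf--Ness theory}

\subsection{Cartan bundles}

We first recall the setting of \cite{DFR24}. Manifolds are modeled on locally convex spaces, and pairings are bilinear and smooth. The exterior derivative and the Lie derivative are given by their usual expressions in charts, so no flows are required. The product rule and Cartan's formula $\Lie_Z=\dd\iota_Z+\iota_Z\dd$ hold as in finite dimensions; see \cite{Nee06} for this calculus.

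Let $G$ be a Lie group with Lie algebra $\fg$. A \emph{Klein pair} $(\fa,\fg)$ with group $G$ is given by a Lie algebra $\fa$ containing $\fg$ as a closed complemented subalgebra, and an extension $\Ad$ of the adjoint representation of $G$ to $\fa$. A \emph{Cartan connection} on a left principal $G$-bundle $\pi\colon P\to B$ is an $\fa$-valued one-form $\theta$ on $P$ such that each $\theta_p\colon T_pP\to\fa$ is an isomorphism and
\[
\theta(g\cdot X)=\Ad_g\theta(X),\qquad \theta(\xi\cdot p)=\xi
\qquad (g\in G,\ X\in TP,\ \xi\in\fg,\ p\in P).
\]
Here $\xi\cdot p$ denotes the infinitesimal action. The \emph{curvature} of $\theta$ is
\[
\Omega(X,Y)=\dd\theta(X,Y)-[\theta(X),\theta(Y)],
\]
and $\theta$ is \emph{torsion-free} if $\Omega$ is $\fg$-valued.

\begin{definition}
Let $G$ act on a manifold $M$. A \emph{Cartan model for the orbit} through $m\in M$ consists of a bundle with Cartan connection $(P,\theta)$ and the following data:
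\begin{enumerate}
\item a smooth $G$-equivariant map $\chi\colon P\to M$ whose image contains $m$;
\item a subalgebra $\fa_m\subseteq\fa$, the \emph{stabilizer}, and a linear map $\zeta\mapsto\zeta^*$ from $\fa_m$ to the $G$-invariant vector fields on $P$, with $[\zeta,\eta]^*=[\zeta^*,\eta^*]$ and $T\chi(\zeta^*)=0$.
\end{enumerate}
\end{definition}

The guiding example is $P=G^c$ with its right Maurer--Cartan form and $\chi(a)=a\cdot m$. The stabilizer of $m$ then acts by right translations.

\subsection{Equivariance and the Kempf--Ness form}

From now on, $G$ acts symplectically on $(M,\omega)$ with momentum map $J\colon M\to\fg^*$, and a Cartan model for the orbit through $m$ is fixed. Thus $\fg^*$ is a space with a non-degenerate pairing $\kappa\colon\fg^*\times\fg\to\R$, and
\begin{equation}\label{eq:momentum}
\omega(\xi\cdot x,X)+\kappa(T_xJ(X),\xi)=0,
\qquad
J(g\cdot x)=g\cdot J(x)+\sigma(g),
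\end{equation}
where $G$ acts on $\fg^*$ by the coadjoint action and $\sigma$ is the non-equivariance cocycle. We also fix a \emph{duality} of the Klein pair, that is, a $G$-invariant pairing $\pair{\cdot}{\cdot}\colon\fg^*\times\fa\to\R$ with $\pair{\fg^*}{\fg}=0$. It is denoted by $\kappa_\fa$ in \cite{DFR24}. Put
\[
s=J\circ\chi\colon P\to\fg^*.
\]
The \emph{Calabi operator} $C_p\colon\fa\to\fg^*$ is defined by $C_p\,\theta_p(X)=\dd s_p(X)$.

\begin{definition}
The momentum map is \emph{$\fa$-equivariant} if $\pair{\sigma(g)}{\xi}=0$ and
\begin{equation}\label{eq:equiv}
\pair{C_p\xi}{\eta}-\pair{C_p\eta}{\xi}=-\pair{s(p)}{[\xi,\eta]}
\end{equation}
for all $g\in G$, $p\in P$, and $\xi,\eta\in\fa$.
\end{definition}

We call the real one-form $\alpha=\pair{s}{\theta}$ on $P$ the \emph{Kempf--Ness form}.

\begin{lemma}\label{lem:main}
If $J$ is $\fa$-equivariant, then $\alpha$ is $G$-invariant and, for every $\zeta\in\fa_m$,
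\begin{equation}\label{eq:two}
\dd\alpha=\pair{s}{\Omega},
\qquad\qquad
\Lie_{\zeta^*}\alpha=\pair{s}{\Lie_{\zeta^*}\theta}.
\end{equation}
\end{lemma}

\begin{proof}
We have $\alpha(g\cdot X)=\pair{g\cdot s+\sigma(g)}{\Ad_g\theta(X)}=\alpha(X)$. The product rule gives
\begin{align*}
\dd\alpha(X,Y)&=\pair{\dd s(X)}{\theta(Y)}-\pair{\dd s(Y)}{\theta(X)}+\pair{s}{\dd\theta(X,Y)},\\
\Lie_{\zeta^*}\alpha&=\pair{\dd s(\zeta^*)}{\theta}+\pair{s}{\Lie_{\zeta^*}\theta}.
\end{align*}
In the first line, the first two terms add up to $-\pair{s}{[\theta(X),\theta(Y)]}$ by \eqref{eq:equiv}. In the second line, $\dd s(\zeta^*)=TJ(T\chi(\zeta^*))=0$.
\end{proof}

\subsection{Generalized Futaki invariant}

Suppose that $J$ is $\fa$-equivariant, and let $\zeta\in\fa_m$. The function
\[
\tilde F_\zeta=\pair{J\circ\chi}{\theta(\zeta^*)}=\alpha(\zeta^*)
\]
is $G$-invariant because $\alpha$ and $\zeta^*$ are. The induced function $F_\zeta$ on $B$ is the \emph{generalized Futaki invariant}. The next statement comprises the theorem and the proposition of \cite[Section~2.3]{DFR24}.

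\begin{theorem}\label{thm:futaki}
Let $J$ be $\fa$-equivariant and let $\theta$ be torsion-free.
\begin{enumerate}
\item If $\zeta\in\fa_m$ and $\Lie_{\zeta^*}\theta$ is $\fg$-valued, then $F_\zeta$ is constant on each connected component of $B$.
\item If $\zeta,\eta\in\fa_m$ both satisfy this condition, then $F_{[\zeta,\eta]}=0$.
\end{enumerate}
In particular, if $B$ is connected and the condition holds on all of $\fa_m$, then $\zeta\mapsto F_\zeta$ is a character of $\fa_m$. This character is zero whenever $J\circ\chi$ has a zero.
\end{theorem}

For $P=G^c$ with $G$ compact, this result is due to Wang \cite[Proposition~6]{Wan04}. Lee, Sturm, and Wang \cite{LSW22} gave a short proof of that case. It uses holomorphic functions on a $G^c$-orbit and hence requires the complexified group.

\begin{proof}
By Cartan's formula and \eqref{eq:two},
\begin{equation}\label{eq:dF}
\dd\tilde F_\zeta
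=\Lie_{\zeta^*}\alpha-\iota_{\zeta^*}\dd\alpha
=\pair{s}{\Lie_{\zeta^*}\theta}-\pair{s}{\iota_{\zeta^*}\Omega}.
\end{equation}
Both terms vanish since $\pair{\fg^*}{\fg}=0$. So $\tilde F_\zeta=F_\zeta\circ\pi$ is locally constant, and hence so is $F_\zeta$. This proves (i). As $\tilde F_\eta$ is locally constant and $\Lie_{\zeta^*}\alpha=0$, we also get
\begin{equation}\label{eq:char}
\tilde F_{[\zeta,\eta]}=\alpha([\zeta^*,\eta^*])=\zeta^*(\tilde F_\eta)-(\Lie_{\zeta^*}\alpha)(\eta^*)=0.
\end{equation}
Finally, $\tilde F_\zeta$ is linear in $\zeta$ and vanishes wherever $s$ does.
\end{proof}

\begin{remark}\label{rem:weaker}
Formula \eqref{eq:dF} holds without any assumption on $\Omega$ or $\Lie_{\zeta^*}\theta$. It shows that $F_\zeta$ is locally constant if and only if $\pair{s}{\Lie_{\zeta^*}\theta-\iota_{\zeta^*}\Omega}=0$. Note also that the inclusion $\fa_m\subseteq\fa$ was not used, so any Lie algebra acting by $G$-invariant vector fields in the kernel of $T\chi$ may serve as $\fa_m$.
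\end{remark}

\subsection{Kempf--Ness function}

The theorem of \cite[Section~2.4]{DFR24} follows from the same lemma.

\begin{theorem}\label{thm:KN}
Let $J$ be $\fa$-equivariant.
\begin{enumerate}
\item There is a unique one-form $\check\alpha$ on $B$ with $\pi^*\check\alpha=\alpha$.
\item We have $\dd\alpha=\pair{J\circ\chi}{\Omega}$. If $\theta$ is torsion-free, then $\alpha$ and $\check\alpha$ are closed.
\item If $\theta$ is torsion-free and $B$ is simply connected, then $\check\alpha=\dd\Psi_m$ for a smooth function $\Psi_m\colon B\to\R$, which is unique up to an additive constant.
\end{enumerate}
\end{theorem}

The function $\Psi_m$ is the \emph{Kempf--Ness function}. The formula in (ii) is printed in \cite{DFR24} with a minus sign, although the computation there yields the sign given here. Example~\ref{ex:sharp} confirms the plus sign.

\begin{proof}
The form $\alpha$ is $G$-invariant, and $\alpha(\xi\cdot p)=\pair{s(p)}{\xi}=0$ for $\xi\in\fg$. Hence $\alpha(X)$ depends only on $T\pi(X)$, and the pull-backs of $\alpha$ by local sections of $P$ fit together to $\check\alpha$. This proves (i). Part (ii) follows from \eqref{eq:two} and $\pair{\fg^*}{\fg}=0$.

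Part (iii) is the Poincar\'e lemma, whose usual proof works in locally convex spaces. In a convex chart containing $0$, set $f(x)=\int_0^1\check\alpha_{tx}(x)\,\dd t$. Since $\check\alpha$ is closed,
\[
\dd f_x(v)=\int_0^1\frac{\dd}{\dd t}\bigl(t\,\check\alpha_{tx}(v)\bigr)\,\dd t=\check\alpha_x(v).
\]
Two primitives on a connected open set differ by a constant, so the germs of primitives form a covering space of $B$. As $B$ is simply connected, this covering has a global section.
\end{proof}

\begin{example}\label{ex:sharp}
Let $G=\R$ act trivially on $M=\R^2$ with $J=1$. Take the abelian algebra $\fa=\R^3$ with trivial $G$-action, $\fg=\R e_3$, $\fa_m=\R e_1$, and $\pair{\mu}{\xi}=\mu\xi^1$. Let $G$ act on $P=\R^3\ni(x,y,z)$ by translating $z$, and let $\chi$ be constant. Then $J$ is $\fa$-equivariant for every Cartan connection.

For $\theta=(e^y\dd x,\dd y,\dd z)$ and $e_1^*=\partial_x$, we find $\dd\alpha=e^y\dd y\wedge\dd x=\pair{s}{\Omega}\neq0$. Here $\theta$ is invariant but has torsion, and $F_{e_1}=e^y$. For $\theta=(\dd x,\dd y,\dd z)$ and $e_1^*=x\partial_x$, the connection is flat but not invariant, and $F_{e_1}=x$. Thus neither assumption on $\theta$ in Theorem~\ref{thm:futaki} can be omitted.
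\end{example}

We close this section with the complex case. There, the equivariance criterion of \cite[Section~2.2]{DFR24} and the convexity of $\Psi_m$ are the antisymmetric and the symmetric part of one identity. Let $\fa=\fg\oplus\I\fm$ be a real subalgebra of $\fg_{\mathbb C}$, where $\fm\subseteq\fg$, so that $[\fg,\fm]\subseteq\fm$. Write $\xi=\xi_1+\I\xi_2$ and take $\pair{\mu}{\xi}=-\kappa(\mu,\xi_2)$. Suppose that $M$ carries an almost complex structure $j$ such that $h=\omega(\cdot,j\cdot)$ is a Riemannian metric and
\[
T\chi(X)=\xi_1\cdot x+j(\xi_2\cdot x)
\qquad\text{for } X\in T_pP,\ \xi=\theta(X),\ x=\chi(p).
\]

\begin{proposition}\label{prop:convex}
In this situation, assume that $\kappa(\sigma(g),\fm)=0$ for all $g\in G$. Then $J$ is $\fa$-equivariant. If, moreover, the Kempf--Ness function exists and $\gamma$ is a curve in $P$ with $\theta(\dot\gamma)=\xi$ constant, then
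\begin{equation}\label{eq:convex}
\frac{\dd^2}{\dd t^2}\Psi_m(\pi(\gamma(t)))=\kappa(J(x),[\xi_1,\xi_2])+\|\xi_2\cdot x\|_h^2,
\qquad x=\chi(\gamma(t)).
\end{equation}
The first summand vanishes at critical points of $\Psi_m$. It vanishes identically for $\xi\in\I\fm$, and then $\Psi_m$ is convex along $\pi\circ\gamma$.
\end{proposition}

\begin{proof}
Let $\xi,\eta\in\fa$. Differentiating $\kappa(J(g\cdot x),\eta_2)=\kappa(J(x),\Ad_{g^{-1}}\eta_2)$ in $g$ gives $\kappa(TJ(\xi_1\cdot x),\eta_2)=-\kappa(J(x),[\xi_1,\eta_2])$. By \eqref{eq:momentum}, $\kappa(TJ(j(\xi_2\cdot x)),\eta_2)=-h(\eta_2\cdot x,\xi_2\cdot x)$. Therefore
\begin{equation}\label{eq:C}
\pair{C_p\xi}{\eta}=\kappa(J(x),[\xi_1,\eta_2])+h(\xi_2\cdot x,\eta_2\cdot x).
\end{equation}
Antisymmetrizing yields \eqref{eq:equiv}, because the imaginary part of $[\xi,\eta]$ is $[\xi_1,\eta_2]-[\eta_1,\xi_2]$. The first derivative of $\Psi_m\circ\pi\circ\gamma$ is $\pair{s(\gamma)}{\xi}$. So the second is $\pair{C_\gamma\xi}{\xi}$, and \eqref{eq:C} gives \eqref{eq:convex}. At a critical point, $\alpha$ vanishes, which means that $\kappa(J(x),\fm)=0$.
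\end{proof}

\section{K\"ahler geometry}\label{sec:kaehler}

Let $(N,\omega,j)$ be a compact connected K\"ahler manifold. We recall the Cartan bundle of \cite[Section~3]{DFR24}, which builds on \cite{Don99}. Its total space $P$ is the Fr\'echet manifold of diffeomorphisms $\phi$ of $N$ for which $\phi^*\omega$ is a K\"ahler form on $(N,j)$ in the class $[\omega]$. The symplectomorphism group $G$ acts by composition on the left, and $\chi(\phi)=j_\phi=\phi_*j$ takes values in the space of $\omega$-compatible almost complex structures. The Klein pair is $\fa=\fg\oplus\I\fm$, where $\fg$ and $\fm$ consist of the symplectic and the Hamiltonian vector fields. The bracket of $\fa$ is \emph{minus} the commutator of complex vector fields.

For $\phi\in P$, consider the map
\[
e_\phi(U+\I V)=U-j_\phi V
\]
from $\fa$ to the real vector fields on $N$. It is injective. Indeed, if $V$ has Hamiltonian $f$ and $j_\phi V$ is symplectic, then $\dd f\circ j_\phi$ is closed, so $f$ is pluriharmonic and hence constant. The tangent vectors to $P$ at $\phi$ are the maps $X\circ\phi$ with $\Lie_X\omega$ of type $(1,1)$ for $j_\phi$. By the $\partial\bar\partial$-lemma, these $X$ form exactly the image of $e_\phi$. The Cartan connection is
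\[
\theta_\phi(X\circ\phi)=e_\phi^{-1}(X).
\]
The stabilizer is the algebra of real holomorphic vector fields $Z$ on $(N,j)$, acting by $Z^*_\phi=T\phi\circ Z$.

\begin{proposition}\label{prop:flat}
We have $\Omega=0$, and $\Lie_{Z^*}\theta=0$ for every real holomorphic vector field $Z$.
\end{proposition}

This statement is from \cite{DFR24}, where it makes precise Donaldson's view of $P$ as an infinitesimal complexification \cite{Don99}. The device used below, letting complex Hamiltonian fields act on local holomorphic coordinates, is known from the study of complexified Hamiltonian flows; see \cite{MN15}.

\begin{proof}
Let $\phi=\phi(t_1,t_2)$ be a smooth family in $P$, and put $A_k=\theta(\partial_k\phi)$. For a local antiholomorphic function $w$ on $(N,j)$, set $u=w\circ\phi^{-1}$, a function on an open subset of $\R^2\times N$. For fixed parameters, $u$ is antiholomorphic with respect to $j_\phi$. Hence $(j_\phi V)u=-\I\,Vu$ for every vector field $V$, and so
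\begin{equation}\label{eq:e}
e_\phi(\xi)\,u=\xi u\qquad\text{for all }\xi\in\fa.
\end{equation}
Differentiating $u\circ\phi=w$ with respect to $t_k$ and using \eqref{eq:e}, we get $(\partial_k+A_k)u=0$. Thus $u$ is also annihilated by the commutator
\begin{equation}\label{eq:comm}
[\partial_1+A_1,\partial_2+A_2]
=\partial_1A_2-\partial_2A_1-[A_1,A_2]_{\fa}
=\Omega(\partial_1\phi,\partial_2\phi).
\end{equation}
By \eqref{eq:e}, the real vector field $e_\phi(\Omega(\partial_1\phi,\partial_2\phi))$ annihilates the conjugates of all local holomorphic coordinates of $(N,j_\phi)$, so it is zero. Since $e_\phi$ is injective and the family is arbitrary, $\Omega=0$.

If $\psi_t$ is the flow of $Z$, then $\phi\mapsto\phi\circ\psi_t$ is the flow of $Z^*$. It leaves $j_\phi$ unchanged, hence also $e_\phi$, and it sends $X\circ\phi$ to $X\circ(\phi\circ\psi_t)$. It therefore preserves $\theta$.
\end{proof}

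Consequently, both assumptions on $\theta$ in Theorem~\ref{thm:futaki} hold for this bundle. For the momentum map given by the scalar curvature, $F$ and $\Psi_m$ are the classical Futaki invariant and the K-energy; see \cite[Section~3.1]{DFR24} for this identification.

\end{document}
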